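# On the detuned 2m:2n resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytic Hamiltonian systems in two degrees of freedom with two reflection symmetries, near an equilibrium in detuned $m{:}n$ resonance, $m<n$. We obtain the bifurcation diagram of the resonant periodic orbits for the system itself, without truncation, and prove Lyapunov stability of the elliptic ones. The short axial orbit is stable throughout, even where it bifurcates. The long axial orbit loses stability only if $m=1$. Contrary to a suggestion of Hanßmann, Marchesiello and Pucacco, its two bifurcations generically stay apart when the leading resonant coefficient vanishes. For cored power law galactic potentials we prove that every $1{:}n$ instability tongue is open. The logarithmic potential is non-degenerate whenever $m+n$ is prime, and its stable $2{:}3$ orbit at low energy is the one through the centre.

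## 1 Introduction

Discrete symmetries decide which resonant terms a normal form can contain. Reflection symmetry in both degrees of freedom doubles the degree of the first such term, so that an $m{:}n$ resonance behaves as a $2m{:}2n$ resonance. The standard example is a star in a symmetry plane of an elliptical galaxy, where the resonances produce the banana ($1{:}2$), fish ($2{:}3$) and higher "boxlet" orbits [10].

Let $1\le m<n$ be coprime and put $N=m+n$. We consider a real analytic family

$$H(x,y;\delta)=(m+n\delta)\tau_1+n\tau_2+O(|z|^4),\qquad z_j=x_j+iy_j=\sqrt{2\tau_j}\,e^{-i\varphi_j},\tag{1}$$

invariant under each reflection $\varrho_j:z_j\mapsto-z_j$. The frequency ratio is $m/n+\delta$. The planes $z_2=0$ and $z_1=0$ are filled by the normal modes, called the *long* and the *short* axial orbits.

A *resonant orbit* is a periodic orbit off these planes along which $\varphi_1$ and $\varphi_2$ make $m$ and $n$ turns. *Stable* means orbitally Lyapunov stable in $\mathbb R^4$. All statements concern a fixed small neighbourhood of $z=0$, $\delta=0$.

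Generic resonances without symmetry are classical [2, 13, 15]. The symmetric $1{:}2$ resonance was treated for natural systems in [7] and in general in [5]. The latter paper classifies the bifurcation sequences of the sixth order normal form under four genericity conditions. It transfers them to (1) through the persistence of isolated equilibria, which does not cover the bifurcation values themselves. Normal forms for higher symmetric resonances, with galactic thresholds, appear in [8]. Local bifurcations of centrally symmetric elliptic points of maps are studied in [4].

### 1.1 Approach to the resonance

Put $\eta=m\tau_1+n\tau_2$ and $\psi=n\varphi_1-m\varphi_2$. By the normal form theorem [14], an analytic symplectic change of co-ordinates, tangent to the identity and commuting with the $\varrho_j$, makes $H$ agree to any prescribed order with a series

$$K=\eta+n\delta\tau_1+Z(\tau;\delta)+\operatorname{Re}\sum_{l\ge1}M_l(\tau;\delta)\big(\tau_1^n\tau_2^me^{2i\psi}\big)^l,\qquad Z=O(|\tau|^2).\tag{2}$$

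Write $Z(\tau;0)=\alpha_1\tau_1^2+\alpha_2\tau_2^2+\alpha_3\tau_1\tau_2+O(|\tau|^3)$ and define

$$\lambda=\alpha_1-\frac mn\alpha_3+\frac{m^2}{n^2}\alpha_2,\qquad \alpha=\frac{\alpha_3}{n}-\frac{2m\alpha_2}{n^2},\qquad \mu=M_1(0;0),\qquad \Delta_1(\tau)=-\frac{\alpha\eta+2\lambda\tau_1}{n}.$$

For $1{:}2$ these are the coefficients of [5], with our complex $\mu$ combining their $\mu$ and $\nu$. Their four conditions are $\lambda\ne0$, $\mu\ne0$, $\alpha\ne0$ and $\alpha+2\lambda\ne0$.

Let $N+d$ be the lowest degree in $(\tau,\delta)$ of a $\psi$-dependent term of (2), assumed finite. Let $\mu_d(\tau)$ be the part of degree $d$ of $M_1(\tau;\Delta_1(\tau))$. We replace $\mu\neq0$ by the weaker condition

**(R)** $\;d<N$, and $\mu_d(\tau)\ne0$ for all $\tau\ne0$ with $\tau_1,\tau_2\ge0$.

For $d=0$ this says $\mu\ne0$. For $0<d<N$ it is generic, since a complex-valued polynomial generically has no zero on a real segment. From now on $H$ is normalized through degree $N+d$ in $\tau$, and the remainder is kept.

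### 1.2 What is new

Theorem 5.1 extends the main theorems of [5] to every resonance $m{:}n$, to the untruncated system and to Lyapunov stability. It needs only $\lambda\ne0$ and (R). It also removes the exceptional instability of the short axial orbit stated in [5]. Theorem 5.2 decides the question about $\mu=0$ that closes [5], and Theorem 5.3 treats $\lambda=0$.

These results rest on an exact factorization of the bifurcation function (Proposition 2.1). The surrounding tools, Poincaré continuation and the curve of radially mapped points, are classical; compare [11].

In applications the difficulty is to verify $\mu\neq0$, because $\mu$ appears only at order $2N$. Theorem 6.2 does this for infinitely many resonances of the galactic potentials considered in [5].

## 2 Reduction

Every monomial of $H$ is a product of factors $z_j\bar z_j=2\tau_j$, $z_j^2=2\tau_je^{-2i\varphi_j}$ and $\bar z_j^2$. Hence $H$ is analytic in $(\tau,\varphi,\delta)$ for small $\tau$ *of either sign*. In the equations $\dot\varphi=H_\tau$, $\dot\tau=-H_\varphi$, the right hand side for $\tau_j$ is divisible by $\tau_j$. The equilibrium has become the invariant torus $\tau=0$.

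Choose integers with $rm+sn=1$, taking $(r,s)=(1,0)$ if $m=1$. Put $\theta=r\varphi_1+s\varphi_2$ and $J=s\tau_1-r\tau_2$. Then $(\psi,\theta;J,\eta)$ are canonical, and

$$\tau_1=nJ+r\eta,\qquad\tau_2=-mJ+s\eta .$$

As $\dot\theta\approx1$, the section $\theta=0$ has an analytic return map $(\tau,\psi)\mapsto(\tau',\psi')$. On the level $H=E$ it is an area preserving map $P$ of $(\psi,J)$. The resonant orbits correspond bijectively to its fixed points with $\tau_1,\tau_2>0$.

At $\tau=0$ we have $\psi'-\psi=2\pi n^2\delta/(1+rn\delta)$. By the implicit function theorem, $\psi'=\psi$ is therefore equivalent to $\delta=\Delta(\tau,\psi)$ with $\Delta$ analytic. Let $\mathcal E(\tau,\psi)$ be the energy at such a point. Since $\dot\psi=n^2(\delta-\Delta_1(\tau))$ up to terms of second order,

$$\Delta=\Delta_1(\tau)+O(|\tau|^2),\qquad\mathcal E=\eta+O(|\tau|^2).\tag{3}$$

By conservation of energy, the only remaining equation is $B=0$, where $B(\tau,\psi)$ is the value of $J'-J$ at $\delta=\Delta$.

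**Proposition 2.1.** *There is an analytic function $b$ with $B=4\pi\,\tau_1^n\tau_2^m\,b(\tau,\psi)$. If $d<N$, then*

$$b=\operatorname{Im}\big(\mu_d(\tau)e^{2i\psi}\big)+O(|\tau|^{d+1}).\tag{4}$$

*On $\tau_2=0$ this formula holds for every $d$.*

*Proof.* Fix $L$ and normalize further, through degree $L$ in $\tau$. The new co-ordinate $\hat z_j$ is odd in $z_j$ and even in the other variable. So the new actions $\hat\tau_j=\tau_j(1+O(|\tau|))$ are analytic in $(\tau,\varphi,\delta)$. By (2),

$$\frac{d\hat\tau}{dt}=\tau_1^n\tau_2^m\,g+O(|\tau|^{L})$$

with $g$ analytic. Integrate from the section to the section, with $\delta=\Delta$. The two end points have the same angles, and $\tau_j(t)$ is divisible by $\tau_j(0)$. Thus

$$(I+O(|\tau|))\,(\tau'-\tau)=\tau_1^n\tau_2^m\,\tilde g+O(|\tau|^L)$$

with $\tilde g$ analytic. Every Taylor monomial of $\tau'-\tau$ of degree less than $L$ is therefore divisible by $\tau_1^n\tau_2^m$. As $L$ is arbitrary, so is the analytic function $B$.

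Along the same trajectory, $\psi(t)=\psi+O(|\tau|)$ and $\tau_j(t)=\tau_j(1+O(|\tau|))$, and the return time is $2\pi+O(|\tau|)$. Integrating $\dot J=-H_\psi$ gives (4). Terms with $l\ge2$ have degree at least $2N$, and their contribution to $b$ is divisible by $\tau_2$. ∎

Now regard $\Delta$ and $b$ as functions of $(J,\psi,E)$. We can write

$$\psi'-\psi=(\delta-\Delta)U,\qquad J'-J=B+(\delta-\Delta)V,$$

where $U$ and $V$ are analytic and $U\approx2\pi n^2$. At a resonant orbit,

$$2-\operatorname{tr}DP=\det(DP-I)=4\pi U\,\tau_1^n\tau_2^m\,(\Delta_Jb_\psi-\Delta_\psi b_J).\tag{5}$$

The multipliers are near $1$. So the orbit is elliptic if (5) is positive and hyperbolic if it is negative.

## 3 The normal modes

### 3.1 Bifurcation thresholds

On $\tau_j=0$ write $\Delta=D_j(E,\psi)$. Resonant orbits can approach the corresponding normal mode only at these values of $\delta$. By (3),

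$$D_1=-\frac\alpha nE+O(E^2),\qquad D_2=-\frac{\alpha'}{n}E+O(E^2),\qquad \alpha':=\alpha+\frac{2\lambda}m .$$

**Lemma 3.1.** *The function $D_1$ does not depend on $\psi$, and neither does $D_2$ if $m\ge2$. If $m=1$, then*

$$\partial_\psi D_2=-\frac2{n^2}E^n\,(1+O(E))\;b|_{\tau_2=0}.\tag{6}$$

*Proof.* Since $B=0$ on $\tau_j=0$, each point of this invariant circle is fixed by $P$ when $\delta=D_j(E,\psi)$. The eigenvalue along the circle is $1-(2\pi n^2+O(E))\partial_\psi D_j$. The other eigenvalue is the value of the analytic function $\tau_j'/\tau_j$.

On $\delta=\Delta$, conservation of energy gives $\eta'-\eta=O(|\tau|)B$, so that

$$\tau'-\tau=\big((n,-m)+O(|\tau|)\big)B .$$

By Proposition 2.1 the second eigenvalue equals $1$, except when $j=2$ and $m=1$. In that case it is $1-4\pi E^n(1+O(E))b$. The product of the two eigenvalues is $1$. ∎

Suppose that $m=1$ and $\mu_d(1,0)\ne0$. By (4) and (6), the $\pi$-periodic function $D_2(E,\cdot)$ has one maximum and one minimum per period and no other critical points. Its range is an interval $\mathcal T(E)$ of length

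$$|\mathcal T(E)|=\frac{2|\mu_d(1,0)|}{n^2}E^{n+d}+O(E^{n+d+1}).\tag{7}$$

The map $\psi\mapsto\psi'$ on $\tau_2=0$ is the action on rays of the linearized Poincaré map of the long orbit, and that linear map is close to the identity. For $\delta$ in the interior of $\mathcal T(E)$ there is a fixed ray with $b\ne0$, so the orbit is hyperbolic. For $\delta\notin\mathcal T(E)$ there is no fixed ray, so its multipliers are non-real.

### 3.2 Stability

We use Moser's twist theorem [16, §§32–34] for analytic area preserving maps in two forms.

- **(T1)** An elliptic fixed point is surrounded by arbitrarily small invariant curves if its multipliers are not roots of unity of order at most $4$ and its first Birkhoff coefficient is non-zero.
- **(T2)** An exact map $(\phi,I)\mapsto(\phi+\epsilon a(I)+O(\epsilon^2),\,I+O(\epsilon^2))$ of a fixed annulus, with $a'\ne0$, has invariant curves for all small $\epsilon>0$.

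Such curves also exist for nearby maps. For a Poincaré map they give confining tori on all nearby energy levels, and hence stability in $\mathbb R^4$.

**Lemma 3.2.** *Let $\lambda\neq0$. The short orbit is stable. The long orbit is stable if $m\ge2$, and also if $m=1$ and its multipliers are non-real.*

*Proof.* Near the long orbit, solve $H=E$ for $\tau_1$ and use $\varphi_1$ as time. The new Hamiltonian $-\tau_1$ is analytic in $(z_2,\varphi_1,E,\delta)$, even in $z_2$ and $\pi$-periodic in $\varphi_1$. At $E=\delta=0$ it equals

$$\frac nm\tau_2+\frac{n^2\lambda}{m^3}\tau_2^2+O(\tau_2^3).$$

Its time-$\pi$ map, whose square is the Poincaré map, has the form

$$Q=L\circ\big(\mathrm{id}+X_h+O(|z_2|^5)\big).$$

Here $L$ is linear and $X_h$ is the Hamiltonian vector field of a quartic form $h$. By continuity, $h$ is *definite* for all small $(E,\delta)$, and $L$ is close to the rotation by $\pi n/m$. So $L$ has non-real eigenvalues under either hypothesis.

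A linear symplectic change makes $L$ a rotation and leaves $h$ definite. If $L^3\ne I$ and $L^4\ne I$, the Birkhoff coefficient is a non-zero multiple of the mean of $h$ on a circle, and (T1) applies.

If $L^k=I$ with $k=3$ or $4$, then $Q^k=\mathrm{id}+X_{\tilde h}+O(|z_2|^5)$, where $\tilde h=\sum_{j<k}h\circ L^j$ is definite. In its action angle variables, $\tilde h$ is a non-zero multiple of $I^2$. After scaling $z_2$ by $\sqrt\epsilon$, (T2) applies.

For the short orbit the corresponding Hamiltonian is $\frac mn\tau_1+\frac\lambda n\tau_1^2+O(\tau_1^3)$. The angle $\pi m/n$ is never a multiple of $\pi$, so the same argument applies. ∎

## 4 Orbits in general position

### 4.1 Existence and type

Assume (R). For small $\tau\ne0$ in the closed positive quadrant, $|\mu_d(\tau)|$ is bounded below by a constant times $|\tau|^d$. By (4), $b(\tau,\cdot)$ has exactly four zeros $\psi_0(\tau),\dots,\psi_3(\tau)$. They are simple, the sign of $b_\psi$ alternates, and $\partial_\tau\psi_k=O(|\tau|^{-1})$.

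One of the reflections shifts $\psi$ by $\pi$ modulo $2\pi$. It therefore exchanges the orbits of the sheets $\psi_k$ and $\psi_{k+2}$, which form a *mirror pair*.

By (3), $\partial_\psi\mathcal E$ and $\partial_\psi\Delta$ are $O(|\tau|^2)$. Hence on each sheet the derivative of $\tau\mapsto(\mathcal E,\Delta)$ differs from that of $(\eta,\Delta_1)$ by $O(|\tau|)$. Each level $\mathcal E=E$ is thus an arc from $\tau_1=0$ to $\tau_2=0$, and along it

$$\frac{d\Delta}{dJ}=-2\lambda+O(E),\qquad 2-\operatorname{tr}DP=4\pi U\,\tau_1^n\tau_2^m\;b_\psi\,\frac{d\Delta}{dJ}.\tag{8}$$

The second formula is (5), combined with the derivative of $b=0$ along the arc.

If $\lambda\ne0$, each arc carries exactly one orbit for every $\delta$ strictly between its end values. The orbit is elliptic if $\lambda b_\psi<0$ and hyperbolic if $\lambda b_\psi>0$.

### 4.2 Stability of the elliptic orbits

The rotation angle of these orbits is very small, and for $m=1$ they approach a pitchfork bifurcation. So the twist has to be estimated uniformly.

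**Lemma 4.1.** *If $\lambda\ne0$ and (R) holds, every elliptic resonant orbit of small energy is stable.*

*Proof.* Fix such an orbit, with parameters $(E,\delta)$ and angle $\psi_*$. Below, $o(1)$ tends to zero with $E$, uniformly over the orbits and on fixed complex domains.

At $E=\delta=0$ the map $P$ is $(\psi+\kappa J+O(J^2),\,J+O(J^3))$, with $\kappa=4\pi n^2\lambda$. Hence $\psi'=\psi$ defines a curve $J=J_*(\psi)$. Let $f(\psi)$ be the value of $B$ on this curve, and put $I=J-J_*(\psi)$. Preservation of area gives

$$\psi'=\psi+I\,k(\psi,I),\qquad I'=f+I\,\big(1+k(\psi,0)f_\psi\big)+I^2\,l(\psi,I),\tag{9}$$

with $k=\kappa+o(1)+O(I)$ and $l=o(1)+O(I)$. Expand

$$f(\psi_*+\phi)=f_\psi(\psi_*)\,(\phi+a_2\phi^2+a_3\phi^3+\dots).$$

*Step 1: $a_3\le-\frac12$.* Along the curve, $\tau$ varies by $O(E^2)$, by (3). So $b$ is a constant multiple of $\sin2\phi+o(1)$. Since $\Delta_J=-2\lambda+o(1)$, we also have

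$$\tau_1=-\frac{n+o(1)}{2\lambda}\,(\delta-D_1),\qquad\tau_2=\frac{m+o(1)}{2\lambda}\,(\delta-D_2).$$

If $m\ge2$, Lemma 3.1 now gives $a_3=-\frac23+o(1)$.

If $m=1$, then $f$ has the additional non-constant factor

$$\delta-D_2(E,\psi_*+\phi)=t\,(1+e_1\phi+e_2\phi^2+\dots),\qquad t=(2\lambda+o(1))\,\tau_2 ,$$

where $\tau_2$ is evaluated at the fixed point. Thus $a_3=-\frac23+e_2+o(1)e_1+o(1)$.

When $\tau_2\ge E^{3/2}$, (6) gives $e_1,e_2=O(E^{n-3/2})=o(1)$. When $\tau_2<E^{3/2}$, the angle $\psi_*$ is within $O(E^{1/2})$ of the end point of its arc, where $b=0$. Then (6) gives $e_1=o(1)e_2$ and shows that $e_2$ has the sign of $\lambda b_\psi$, which is negative. In both cases $a_3\le-\frac12$.

*Step 2: the Birkhoff coefficient.* Put $\omega^2=-\kappa f_\psi(\psi_*)$, so that $0<\omega=o(1)$. Put $\rho^{-2}=2(|a_3|+a_2^2)\ge1$. Substitute $\psi=\psi_*+\rho X$ and $I=\rho\omega Y/\kappa$. The $3$-jet of (9) becomes $\mathrm{id}+\omega X_h+o(\omega)$, where

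$$h=\tfrac12(X^2+Y^2)+\tfrac13A_2X^3+\tfrac14A_3X^4,\qquad A_2=\rho a_2,\quad A_3=\rho^2a_3<0,\quad A_2^2+|A_3|=\tfrac12 .$$

The $3$-jets of area preserving maps fixing the origin form a Lie group. Our jet is therefore that of the time-$\omega$ map of a Hamiltonian $h+o(1)$. At the origin, the frequency of $h$ has derivative $\frac34A_3-\frac56A_2^2\le-\frac38$ with respect to the action. So the Birkhoff coefficient is non-zero. The rotation angle $\omega(1+o(1))$ is small and non-zero, and (T1) applies. ∎

### 4.3 Vanishing twist

Let $\lambda=0$ and $\mu\ne0$, and shift $\varphi_2$ so that $\mu>0$. The sheets are then analytic at $\tau=0$, and on them $\cos2\psi=\pm1+O(|\tau|)$. Let $K_\pm$ be the part of (2) of degree at most $3$ in $(\tau,\delta)$, with $\cos2\psi=\pm1$. Define the linear forms

$$\ell_\pm(\tau)=n^{-2}\,\partial_J^2K_\pm\big|_{\delta=\Delta_1(\tau)},\qquad\partial_J=n\partial_{\tau_1}-m\partial_{\tau_2}.$$

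Along a resonant orbit $\tau$ varies by $O(|\tau|^3)$, so $\psi'=\psi$ gives $\partial_JK_\pm(\tau;\Delta)=O(|\tau|^3)$. Since $\lambda=0$, we also have $\mathcal E=\eta+\mathrm{const}\cdot\eta^2+O(|\tau|^3)$, whence $d\eta/dJ=O(|\tau|^2)$ along an arc. Differentiating along the arc yields

$$\frac{d\Delta}{dJ}=-\ell_\pm(\tau)+O(|\tau|^2).\tag{10}$$

## 5 Bifurcations in the original system

We now collect the results. Write $\delta_S=D_1$. Let $\delta_e(E)$ and $\delta_h(E)$ be the values of $D_2$ at the ends of the elliptic and the hyperbolic arcs.

**Theorem 5.1.** *Let $\lambda\ne0$ and assume (R). There are $\varepsilon>0$ and analytic functions*

$$\delta_S=-\frac\alpha nE+O(E^2),\qquad\delta_e,\ \delta_h=-\frac{\alpha'}{n}E+O(E^2)$$

*such that the following holds for the system (1) whenever $0<E<\varepsilon$ and $|\delta|<\varepsilon$.*

*i) The level $H=E$ contains one mirror pair of stable elliptic resonant orbits if $\delta$ lies strictly between $\delta_e$ and $\delta_S$. It contains one mirror pair of hyperbolic resonant orbits if $\delta$ lies strictly between $\delta_h$ and $\delta_S$. There are no other resonant orbits.*

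*ii) Both pairs merge with the short orbit at exactly the same value $\delta_S$. The short orbit is stable for all parameters, including $\delta=\delta_S$.*

*iii) If $m\ge2$, both pairs merge with the long orbit at $\delta_e=\delta_h$, and the long orbit is stable for all parameters.*

*iv) If $m=1$, the pairs merge with the long orbit at $\delta_e$ and $\delta_h$ respectively, and*

$$\delta_h-\delta_e=\operatorname{sgn}(\lambda)\,\frac{2|\mu_d(1,0)|}{n^2}\,E^{n+d}+O(E^{n+d+1}).$$

*The long orbit is hyperbolic strictly between these values and stable outside the closed interval they bound.*

*Proof.* Part i) is section 4.1 together with Lemma 4.1. Parts ii) and iii) follow from Lemmas 3.1 and 3.2. The thresholds are analytic because on $\tau_2=0$ the analytic function $b/\tau_1^d$ has simple zeros in $\psi$.

For iv), use (7) and Lemma 3.2. By (6), $\partial_\psi^2D_2$ has the sign of $\lambda$ at the end of an elliptic arc. So $\delta_e$ is the minimum of $D_2$ if $\lambda>0$ and the maximum if $\lambda<0$. ∎

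The theorem allows $\alpha=0$ or $\alpha'=0$. When both are non-zero, we can solve for $E$ at fixed small $\delta<0$. This gives the following sequences as the energy increases.

| Case | Condition | The two pairs |
|---|---|---|
| I | $\alpha<0<\alpha'$ | leave the long orbit |
| II | $0<\alpha<\alpha'$ | leave the long orbit and end on the short one |
| III | $0<\alpha'<\alpha$ | leave the short orbit and end on the long one |
| IV | $\alpha'<0<\alpha$ | leave the short orbit |
| V | $\alpha<0,\ \alpha'<0$ | do not exist |

For $m=1$ the stable pair leaves the long orbit first and ends on it last. For $\delta>0$ all inequalities are reversed. With $(m,n,d)=(1,2,0)$ these are the five cases of [5].

The conclusions of [5] suggest that for $\mu=0$ the $2{:}4$ resonance behaves as a "$k{:}2k$ resonance", $k\ge3$, in which the two bifurcations of the long orbit coincide. Whether they do depends on why $\mu$ vanishes.

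**Theorem 5.2.** *Let $m=1$.*

*i) If $\mu_d(1,0)\ne0$, then for small $E>0$ the long orbit is hyperbolic on an interval of detunings of length (7), and resonant orbits branch off at both of its ends. For every $d$ this condition is generic. In particular, in a generic $2{:}4$ resonance with $\mu=0$ the two bifurcations are distinct, and separated in $\delta$ by a gap of exact order $E^3$.*

*ii) If $H$ is also invariant under $z_2\mapsto e^{2\pi i/k}z_2$ for some $k\ge3$, then the long orbit is never hyperbolic, and all resonant orbits that branch off from it at energy $E$ do so at the same $\delta$.*

*Proof.* For i), use section 3.1. The simple zeros of $b$ on $\tau_2=0$ continue into $\tau_2>0$. The number $\mu_d(1,0)$ can be changed freely by adding terms $\operatorname{Re}(a\,\tau_1^d\bar z_1^{2n}z_2^2)$, $a\in\mathbb C$, to $H$.

For ii), the linearized Poincaré map commutes with a rotation of order at least $3$, so it is a rotation. Hence $D_2$ does not depend on $\psi$. ∎

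**Theorem 5.3.** *Let $\lambda=0$ and $\mu>0$, and suppose that both coefficients of $\ell_\pm$ are non-zero. At each small energy the resonant orbits with $\cos2\psi\approx\pm1$ form a mirror pair of arcs joining the normal modes.*

*i) If the coefficients have the same sign, $\delta$ is monotone along the arcs. The orbits are elliptic if $\pm\ell_\pm<0$ and hyperbolic if $\pm\ell_\pm>0$.*

*ii) If they have opposite signs, $\delta$ has exactly one critical point on each arc. It is a non-degenerate fold, at which elliptic and hyperbolic orbits meet.*

*Proof.* Insert (10) and $b_\psi\approx\pm2\mu$ into the second formula of (8). In case i), $|\ell_\pm|$ is bounded below by a constant times $|\tau|$ on the quadrant. In case ii), $\ell_\pm$ changes sign along the arc and $\partial_J\ell_\pm$ is a non-zero constant. ∎

## 6 Galactic dynamics under power law potentials

Consider the potential $\frac1p(1+X_1^2+X_2^2/q^2)^{p/2}$, with $q=m/n+\delta$ and $p\ge0$. As usual, $p=0$ stands for the logarithmic potential. After rescaling lengths and time,

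$$H=\tfrac12(\omega_1y_1^2+\omega_2y_2^2)+\tfrac1p\big[(1+\omega_1x_1^2+\omega_2x_2^2)^{p/2}-1\big],\qquad\omega=(m+n\delta,\,n).$$

Averaging the quartic terms gives

$$\lambda=\frac{m^2(p-2)}8,\qquad\alpha'=-\alpha=\frac{m(p-2)}8 .$$

So for $p\ne2$, Theorem 5.1 applies as soon as $\mu\ne0$.

### 6.1 The resonant coefficient

We compute $\mu$ on a complex Lagrangian surface, which avoids normalizing to order $2N$. A similar use of complex solutions is familiar from threshold amplitudes in field theory [6]. Put $c=p/2$ and

$$G(s)=\frac{1-(1-s)^c}{c}=\sum_{k\ge1}G_ks^k,\qquad G_k=\frac{(1-c)(2-c)\cdots(k-1-c)}{k!}.$$

There are a polynomial $W=\sum_{2\le j+k\le N}W_{jk}u^jv^k$ with $W_{nm}=0$ and a number $C=C_{m,n}(c)$ such that, through degree $N$,

$$u(1+mW_u)^2+v(1-nW_v)^2=G(u+v)-Cu^nv^m.\tag{11}$$

Indeed, with $[\,\cdot\,]$ denoting a Taylor coefficient, (11) is the recursion

$$2(jm-kn)W_{jk}=\big[G(u+v)-m^2uW_u^2-n^2vW_v^2\big]_{jk}.\tag{12}$$

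The factor $jm-kn$ vanishes only at $(j,k)=(n,m)$, and there $C$ is the value of the right hand side.

**Lemma 6.1.** *We have $\mu=(-1)^{N-1}2^{-N}m^nn^m\,C$. If $p\ne2$ and $C\neq0$, one mirror pair passes through the centre $x=0$ and the other avoids it. The pair avoiding the centre is the stable one exactly when $C/(1-c)>0$.*

*Proof.* Take $\delta=0$, $u=-mx_1^2$ and $v=-nx_2^2$. The surface

$$y_1=ix_1(1+mW_u),\qquad y_2=-ix_2(1-nW_v)$$

is Lagrangian. On it, $H=-\frac12Cu^nv^m+O(|x|^{2N+2})$ by (11).

Pass to normalizing co-ordinates, treating $z_j$ and $\bar z_j$ as independent. The surface is a graph over $\xi=\bar z_1\approx2x_1$ and $\zeta=z_2\approx2x_2$. It is given by $z_1=2\Sigma_\xi$ and $\bar z_2=-2\Sigma_\zeta$, where $\Sigma$ is even in each variable and of order at least $4$. Thus $\tau=(\xi\Sigma_\xi,-\zeta\Sigma_\zeta)$, and through degree $2N$

$$(m\xi\partial_\xi-n\zeta\partial_\zeta)\Sigma+Z(\tau;0)+2^{-N-1}\mu\,\xi^{2n}\zeta^{2m}=-\tfrac12\big(-\tfrac14\big)^Nm^nn^mC\,\xi^{2n}\zeta^{2m}.$$

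The operator on the left annihilates no non-constant monomial of degree below $2N$ that is even in both variables. Since $Z=O(|\tau|^2)$, induction shows that $\Sigma$ has no terms of degree below $2N$. The coefficient of $\xi^{2n}\zeta^{2m}$ now gives $\mu$.

Next start at $x=0$, with $\varphi_1=\varphi_2=\pi/2$ and given $\tau$. The implicit function theorem provides $\delta$ and a time at which $\varphi$ has advanced by $(m\pi,n\pi)$, so that $x=0$ again. Reversibility under $x\mapsto-x$ closes the trajectory to a resonant orbit, with $\cos2\psi\approx(-1)^N$. These orbits fill one sheet, because passing from the initial $\tau$ to its value on the section is a local diffeomorphism preserving both axes.

The other pair has $\cos2\psi\approx(-1)^{N-1}$ at all times, so it cannot meet $x=0$. By section 4.1 it is elliptic exactly when $\lambda\mu(-1)^{N-1}<0$, that is, when $(c-1)C<0$. ∎

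### 6.2 Non-degeneracy and stability of the boxlets

**Theorem 6.2.** *Let $p\ge0$, $p\ne2$. Then $\mu\ne0$, and Theorem 5.1 applies, in each of the following cases.*

*i) Every resonance $1{:}n$, $n\ge2$. The long orbit has an instability tongue of width $2^{-n}n^{-1}|C_{1,n}|E^n+O(E^{n+1})$, and the stable pair avoids the centre.*

*ii) The logarithmic potential at every resonance with $m+n$ prime. The corresponding values $q=m/n$ are dense in $(0,1)$.*

*iii) Every resonance $m{:}n$, apart from at most $N-2$ algebraic values of $p$. For transcendental $p$, all resonances are therefore non-degenerate.*

*iv) The resonance $2{:}3$, for $0\le p<2$ with $p\ne p_*$, where*

$$p_*=\tfrac2{53}\big(85-8\sqrt{69}\big)\approx0.70 .$$

*For $p_*<p<2$ the fish is stable. For $0\le p<p_*$ the fish is hyperbolic, and the anti-fish, which crosses the centre, is stable.*

*Proof of i).* Put $w(u)=1-nW_v(u,0)$. The terms of order $0$ and $1$ in $v$ of (11) give

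$$-\frac2n\sqrt{uG}\,w'+w^2=G'-Cu^n+O(u^{n+1}).$$

Define a variable $A=u+O(u^2)$ by

$$\vartheta:=A\frac{d}{dA}=\sqrt{\frac{uG}{G'}}\,\frac{d}{du}.$$

Put $g=-\log(1-u)$ and $f=\vartheta g$, so that $G'=e^{(1-c)g}$. The substitution $w=\sqrt{G'}\,(1+\chi)/(1-\chi)$ yields

$$(n-\vartheta)\chi=\frac{1-c}4f\,(1-\chi^2)-\frac n4CA^n+O(A^{n+1}).$$

With subscripts denoting coefficients in $A$, this says

$$\chi_k=\frac{1-c}4\,\frac{[f(1-\chi^2)]_k}{n-k}\quad(1\le k<n),\qquad C=\frac{1-c}n\,[f(1-\chi^2)]_n.\tag{13}$$

We first bound convolutions of $f$. By its definition, $f^2=(e^g-1)(e^{cg}-1)/c$. Applying $\vartheta$ gives

$$2\vartheta f=(e^g-1)+\frac{e^{cg}-1}c+(1+c)f^2.\tag{14}$$

As $f_k=kg_k$ and $g_1=1$, equation (14) expresses $2(k^2-1)g_k$ as a non-zero polynomial in $g_1,\dots,g_{k-1}$ with non-negative coefficients. Hence all $g_k$ and $f_k$ are positive, and (14) implies

$$[f^2]_k\le\frac{2k}{1+c}\,f_k.\tag{15}$$

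We claim that $0\le[f\chi^2]_k\le\frac12f_k$ for $1\le k\le n$. Suppose this holds for all smaller indices. By (13), the $\chi_i$ with $i<k$ all have the sign of $1-c$, and $|\chi_i|\le|1-c|f_i/(4(k-i))$. Thus

$$0\le[f\chi^2]_k\le\frac{(1-c)^2}{16}\,T,\qquad T=\sum_{\substack{i+j+l=k\\ i,j,l\ge1}}\frac{f_if_jf_l}{(k-i)(k-j)}.$$

The numbers $k_1=k-i$, $k_2=k-j$ and $k_3=k-l$ have sum $2k$, and

$$k_1k_2+k_2k_3+k_3k_1=k^2+ij+jl+li\ge k^2 .$$

Therefore

$$\frac1{k_1k_2}+\frac1{k_2k_3}+\frac1{k_3k_1}=\frac{2k}{k_1k_2k_3}\le\frac2k\Big(\frac1{k_1}+\frac1{k_2}+\frac1{k_3}\Big).$$

Symmetrizing $T$ and using (15) twice gives

$$T\le\frac2k\sum_{i=1}^{k-1}f_i\,\frac{[f^2]_{k-i}}{k-i}\le\frac4{k(1+c)}[f^2]_k\le\frac8{(1+c)^2}f_k .$$

Since $|1-c|\le1+c$, the claim follows. By (13),

$$0<\tfrac12g_n\le\frac{C_{1,n}}{1-c}\le g_n .$$

Lemma 6.1 and (7) complete the proof.

*Proof of ii).* Let $N$ be prime and $c=0$, so that $G_k=1/k$. For $2\le j+k<N$, the divisor in (12) is congruent to $2m(j+k)\not\equiv0$ modulo $N$. So the corresponding $W_{jk}$ have denominators prime to $N$ and can be reduced modulo $N$.

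Because $-n\equiv m$, the reduced recursion is that of

$$u(1+mW_u)^2+v(1+mW_v)^2=G(u+v).$$

Its unique solution through degree $N-1$ is a polynomial in $u+v$. Consequently the terms of degree $N$ in $m^2uW_u^2+n^2vW_v^2$ reduce to a multiple of $(u+v)^N$. The coefficient of $u^nv^m$ there is a multiple of $\binom Nm\equiv0$. Hence

$$C\equiv\binom NmG_N=\frac{(N-1)!}{m!\,n!}\not\equiv0\pmod N .$$

Density follows because there are arbitrarily large primes $N$, and every $m<N/2$ is admissible.

*Proof of iii).* By induction in (12), $C$ is a polynomial in $c$ with rational coefficients and degree at most $N-1$. All $W_{jk}$ are divisible by $1-c$. Thus

$$C=\binom Nm\frac{1-c}{N(N-1)}+O\big((1-c)^2\big).$$

So $C$ is not identically zero, and it has at most $N-2$ zeros besides $c=1$.

*Proof of iv).* For $(m,n)=(2,3)$, the recursion (12) gives

$$W_{20}=\frac{G_2}8,\quad W_{11}=-G_2,\quad W_{02}=-\frac{G_2}{12},\quad W_{30}=\frac{4G_3-G_2^2}{48},\quad W_{21}=-4W_{12}=\frac{3G_3-7G_2^2}2,$$

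$$6W_{31}=4G_4+23G_2G_3-\tfrac{99}2G_2^3,\qquad-4W_{22}=6G_4+\tfrac{63}4G_2G_3-\tfrac{147}4G_2^3 .$$

It follows that

$$C_{2,3}=10G_5-30G_2G_4-15G_3^2+\tfrac{785}{16}G_2^2G_3-\tfrac{225}{16}G_2^4=-\frac{(1-c^2)(53c^2-170c+53)}{256}.$$

The only zero in $[0,1)$ is $c=p_*/2$. Now apply Lemma 6.1. ∎

**Remark 6.3.** For $1{:}2$ we obtain $\mu=(4-p^2)/64$, in agreement with [8, eq. (67)]. The orders of instability tongues of Hill equations driven by an oscillator are studied in [9]; part i) shows that in this family no leading coefficient vanishes.

Exchanges of stability between boxlets and anti-boxlets were observed numerically in [10], and anti-fish families were found in the logarithmic potential with a large core in [3]. Part iv) proves that the anti-fish is the stable orbit at low energy. It also shows that $\mu=0$ occurs within the physical range $0\le p<2$.

## 7 Conclusions

With two reflection symmetries, the factor $\tau_1^n\tau_2^m$ of the first resonant term divides the exact bifurcation function. This determines the resonant orbits all the way to the normal modes. Bifurcations from a normal mode coincide exactly when the corresponding exponent is at least $2$. When it equals $1$, the vanishing of $\mu$ generically narrows the instability tongue without closing it.

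The results are local, and the size of the neighbourhood depends on the resonance. We have not decided the stability of the long orbit on the two boundary curves of its tongue. It also remains open whether $\mu\ne0$ for the logarithmic potential when $m\ge2$ and $m+n$ is composite. For the resonance $1{:}1$, which is excluded here, see [1, 12].
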